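# One Elimination Rule for Asynchronous Automata and Fixpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutsfeld, Müller-Olm and Ohrem showed that the fixpoint calculus $H_\mu$ and Alternating Asynchronous Parity Automata are equally expressive over fixed path assignments. We derive both directions from one rule for equation systems. Applied forwards it yields a formula, and applied backwards it yields an automaton. The rule is proved by contracting and expanding trees, without ordinals or determinacy. Both translations are linear when the resulting formula is measured by its closure. The original theorem also claims a linear syntax DAG and an exponential syntax tree, but the formula constructed there violates both bounds. A separate construction gives the exponential tree and a polynomial DAG. We do not prove the linear DAG bound.

## 1 Introduction

Hyperproperties [7] relate several executions of a system. They are asynchronous if the executions may be traversed at different speeds. Gutsfeld, Müller-Olm and Ohrem [10] proposed two formalisms for this setting: the fixpoint calculus $H_\mu$ and Alternating Asynchronous Parity Automata (AAPA). Their main result [10, Theorem 5.2] translates each into the other. Each direction is verified by an induction with a transfinite induction inside it, and one direction also needs a doubly indexed family of auxiliary automata.

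We make two contributions. First, we replace both verifications by one lemma. Formulas and automata are the two extreme cases of an equation system: a formula has no equations, and an automaton has no fixpoint operators. The lemma trades one equation for one fixpoint operator and can be read in either direction. It gives the full equivalence, including free predicates, and the linear size of the automaton.

Secondly, we revisit the size of the formula obtained from an automaton. The theorem in [10] states that its syntax DAG is linear and its syntax tree exponential. For the formula constructed there, they are exponential and doubly exponential in the worst case. What is linear is its closure. We recover the stated tree bound by a different formula whose DAG is polynomial. **In this one respect we fall short of the statement in [10]: our DAG bound is polynomial rather than linear.** We do not know whether the linear bound is true.

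Section 2 fixes the definitions, Section 3 proves the lemma, and Section 4 derives the equivalence. Section 5, on which the equivalence does not depend, treats syntax DAGs and trees. Section 6 concludes.

**Related work:** The correspondence between fixpoints and parity automata goes back to Niwiński [13] and to Emerson and Jutla [9]; see also [2, 15]. It is usually proved by ordinal signatures [14] or by an induction on formulas that builds strategies for both players, and the reverse translation is then verified separately.

The ingredients of our lemma are known. The rule is Gauss elimination [4, 12]. Our derivations are the winning strategies of the fixpoint games of Baldan et al. [3] and a tree version of proof graphs [8]. That they characterise nested fixpoints is known from these works, which are the closest to Section 3. Lemma 3.3 is folklore on inductive definitions [1]. Our simplification is to show directly that one elimination step preserves derivations, and to obtain both translations from that step. This needs no second player, no complementation and no separate fixpoint semantics for systems.

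Bruse, Friedmann and Lange [6] and Kupke, Marti and Venema [11] showed that elimination can produce exponentially many subformulas although the closure stays linear. Our closure count follows [11]. Section 5 also uses two devices familiar from guarded transformation (see [6, 11]): replacing an unguarded variable by a constant, and recording the least priority seen. We have not found Theorem 5.2 in the literature.

## 2 Preliminaries

Fix a Kripke structure $\mathcal K$ with state set $S$, and path variables $\pi_1,\dots,\pi_n$. Constants hidden in $O(\cdot)$ may depend polynomially on $n$, $|S|$ and the number of propositions. A path assignment $\Pi$ supplies $n$ infinite words over $S$. A *position* $u\in\mathbb N^n$ places a head on each word, and $\Pi_d(u)$ is the letter under head $d$. A *step* in direction $d$ leads from $u$ to $u+e_d$.

We abbreviate $a_{\pi_d}$ and $\bigcirc_{\pi_d}$ by $a_d$ and $\bigcirc_d$. Quantifier-free formulas are given by
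$$f::=\mathit{true}\mid\mathit{false}\mid a_d\mid\neg a_d\mid X\mid f\wedge f\mid f\vee f\mid\bigcirc_d f\mid\mu X.f\mid\nu X.f .$$
The semantics in [10] treats each $\Pi$ separately, so we fix $\Pi$. A valuation $V$ assigns sets of positions to predicates, and $f$ denotes a set $[\![f]\!]^V$ of positions:

- $a_d$ holds at $u$ if $a$ labels $\Pi_d(u)$;
- $\bigcirc_d f$ holds at $u$ if $f$ holds at $u+e_d$;
- $\mu$ and $\nu$ denote least and greatest fixpoints.

The set $[\![f]\!]^V$ is monotone in $V$. We write $\equiv$ for equality of denotations under all valuations. For $\eta\in\{\mu,\nu\}$, the formula $\eta X.f$ is equivalent to its *unfolding* $f[\eta X.f/X]$.

As in [10], formulas of $H_\mu$ are *strictly guarded*: every bound occurrence of a predicate stands directly under some $\bigcirc_d$. In *positive normal form*, each bound predicate moreover has only one binding subformula and does not occur free.

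We write $|f|_t$ for the number of nodes of the syntax tree and $|f|_d$ for the number of distinct subformulas. Thus $|f|_t<2^{|f|_d}$. The *closure* of $f$ is the least set that contains $f$ and is closed under unfolding and under taking operands of $\wedge$, $\vee$ and $\bigcirc_d$.

An AAPA $\mathcal A=(Q,\rho_0,\rho,\Omega)$ has positive Boolean formulas $\rho_0$ and $\rho(q,\sigma,d)$ over its states, and priorities $\Omega(q)$. Some states are *holes*, which have neither transitions nor priorities and are named by predicates. The size $|\mathcal A|$ counts the states and the Boolean formulas, where common subformulas may be shared. A *run* from $v$ is a tree whose non-root nodes are labelled with pairs of a state and a position, subject to three conditions.

- The children of the root have position $v$, and their states satisfy $\rho_0$.
- If $q$ is not a hole, a node $(q,u)$ chooses a direction $d$. Its children have position $u+e_d$, and their states satisfy $\rho(q,\Pi_d(u),d)$.
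- If $H$ is a hole, a node $(H,u)$ is a leaf and $u\in V(H)$.

Siblings have distinct states. A run is *accepting* if on every infinite branch the least priority occurring infinitely often is even.

A valuation is *well-formed* if membership of $u$ depends only on the suffixes of the words at $u$. We call $\mathcal A$ and $\psi$ *$\mathcal K$-equivalent* if, for all $\Pi$ and all well-formed $V$, the positions with an accepting run are exactly those in $[\![\psi]\!]^V$. This is the notion of [10], with branches cut off at $\mathit{true}$ and at holes.

Automata read states of $\mathcal K$, whereas formulas read labels. A translation into formulas therefore requires distinct states to have distinct labels, as [10] assumes by using letters as propositions. We assume this for that direction and write $\sigma_d$ for the conjunction of literals saying that head $d$ reads $\sigma$.

## 3 Equation Systems

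We introduce a common generalisation of formulas and automata.

**Definition 3.1 (System).** A *system* $E$ consists of a start formula $f_0$ and equations $X_1=f_1,\dots,X_m=f_m$ with priorities $\Omega(X_1)\le\dots\le\Omega(X_m)$. The distinct predicates $X_i$ are its *variables*. Neither they nor the other free predicates are bound anywhere in $E$.

Let $V$ interpret the other free predicates. A *derivation* of $v$ is a tree of arbitrary branching whose root is labelled $(X_0,v)$, where $X_0$ is just a name for the start formula. All other nodes have labels $(X_i,u)$ with $i\ge1$. Each node $t$ with label $(X_i,u)$, $i\ge0$, must satisfy
$$u\in[\![f_i]\!]^{U_t},\qquad\text{where } U_t(X_j)=\{u'\mid t\text{ has a child }(X_j,u')\}$$
and $U_t$ otherwise agrees with $V$. Acceptance is defined as for runs. We write $[\![E]\!]^V$ for the set of positions that have an accepting derivation.

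If $m=0$, then $[\![E]\!]^V=[\![f_0]\!]^V$. Replacing any $f_i$ by an equivalent formula does not change the derivations.

Let $\eta_i$ be $\nu$ if $\Omega(X_i)$ is even and $\mu$ otherwise. To *eliminate* $X_m$, delete its equation and substitute $\varphi=\eta_mX_m.f_m$ for $X_m$ in $f_0,\dots,f_{m-1}$. No predicate is captured, and the result $E'$ is again a system.

**Lemma 3.2 (Elimination).** $[\![E']\!]^V=[\![E]\!]^V$.

The proof uses a description of a single fixpoint by trees. For a monotone map $F$ on sets of positions, an *$F$-tree* is a tree labelled with positions in which each label belongs to $F(\text{set of labels of its children})$.

**Lemma 3.3.** The set $\nu F$ consists of the root labels of $F$-trees. The set $\mu F$ consists of the root labels of $F$-trees without an infinite branch.

*Proof.* The set $P$ of all labels of an $F$-tree satisfies $P\subseteq F(P)$, so $P\subseteq\nu F$. Conversely, start from any element of $\nu F$ and give every node one child for each element of $\nu F$.

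A node with label outside $\mu F$ has a child with label outside $\mu F$, and hence lies on an infinite branch. Conversely, let $P$ be the set of root labels of $F$-trees without an infinite branch. Placing a new root above one such tree for each element of $P$ shows $F(P)\subseteq P$. Hence $\mu F\subseteq P$. ∎

*Proof of Lemma 3.2.* For a valuation $U$, put $F_U(P)=[\![f_m]\!]^{U[X_m\mapsto P]}$. Call an $F_U$-tree *admissible* if $\eta_m=\nu$ or it has no infinite branch. By Lemma 3.3, $[\![\varphi]\!]^U$ is the set of root labels of admissible $F_U$-trees. For $i<m$ we also have
$$[\![f_i[\varphi/X_m]]\!]^U=[\![f_i]\!]^{U[X_m\mapsto[\![\varphi]\!]^U]}.\tag{1}$$

**Contraction.** Take an accepting derivation in $E$. Delete its $X_m$-nodes and attach every other non-root node to its nearest surviving ancestor. Let $t$ be a surviving node and $U$ its new valuation. The deleted nodes whose nearest surviving ancestor is $t$ form $F_U$-trees, because their surviving children are now children of $t$. These trees are admissible, since an infinite branch of $X_m$-nodes is accepting only if $\eta_m=\nu$. So the positions of the former $X_m$-children of $t$ lie in $[\![\varphi]\!]^U$. By (1) and monotonicity, $t$ satisfies its condition in $E'$.

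**Expansion.** Take an accepting derivation in $E'$ and process it from the root. At a node $t$ with valuation $U$, keep the old children. For each $u\in[\![\varphi]\!]^U$, attach to $t$ an admissible $F_U$-tree of $X_m$-nodes with root label $u$. Give every node of these trees a copy of each old child of $t$, with its subtree. Continue at the old children and their copies. By (1), the result is a derivation in $E$. An infinite branch that eventually stays in one inserted tree is accepting by admissibility.

In both constructions, every other infinite branch has infinitely many nodes that are not $X_m$-nodes. Up to $X_m$-nodes, it is a branch of the given derivation. Since $X_m$ has the largest priority, the least priority occurring infinitely often is unchanged. ∎

Eliminating $X_m,\dots,X_1$ in turn applies a sequence $\theta$ of substitutions to $f_0$. We call $f_0\theta$ the *solution* of $E$. By Lemma 3.2, it denotes $[\![E]\!]^V$.

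## 4 Equivalence of the Two Models

Both translations now follow from Lemma 3.2.

**Theorem 4.1.** Let $\mathcal K$ be a Kripke structure.

1. Every quantifier-free $H_\mu$ formula $\psi$ in positive normal form has a $\mathcal K$-equivalent AAPA of size $O(|\psi|_d)$.
2. Every AAPA $\mathcal A$ has a $\mathcal K$-equivalent quantifier-free $H_\mu$ formula whose closure has $O(|\mathcal A|)$ elements.

### 4.1 From Formulas to Automata: Theorem 4.1, Part 1

We apply the rule backwards until the system is an automaton.

**Removing the binders:** List the distinct fixpoint subformulas of $\psi$ as $\varphi_i=\eta_iX_i.\chi_i$ for $1\le i\le m$, longest first. Put $\Omega(X_i)=2i$ if $\eta_i=\nu$ and $\Omega(X_i)=2i+1$ otherwise. If $X_l$ is free in $\varphi_i$, then $\varphi_i$ is a proper subformula of $\varphi_l$, so $l<i$.

Let $E_j$ have start formula $\psi$ and equations $X_i=\chi_i$ for $i\le j$, with the binders "$\eta_iX_i.$" for $i\le j$ erased throughout. Thus $E_0$ is just $\psi$.

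Nothing is erased in $\chi_j$, which is shorter than $\varphi_1,\dots,\varphi_j$. So eliminating $X_j$ from $E_j$ substitutes $\varphi_j$ itself. Outside its own equation, $X_j$ occurs only in the former copies of $\varphi_j$. The result is therefore $E_{j-1}$ with each copy of $\varphi_j$ replaced by its unfolding. By Lemma 3.2, all $E_j$ denote $[\![\psi]\!]^V$.

**Naming the operands of $\bigcirc$:** The system $E_m$ has no binders. By strict guardedness, its variables occur only directly under a $\bigcirc_d$. While there is a subformula $\bigcirc_d\chi$ in which $\chi$ is not a variable, replace it everywhere by $\bigcirc_dY$ for a fresh $Y$, and append $Y=\chi$ with priority $2m+2$. This preserves the denotation by Lemma 3.2, since $\nu Y.\chi\equiv\chi$.

Each round reduces the number of such subformulas and increases the number of distinct subformulas by at most one. We end with a system that has $O(|\psi|_d)$ distinct subformulas. Its formulas $f_i$ are positive Boolean combinations of *atoms*: literals, free predicates of $\psi$, and formulas $\bigcirc_dX_j$, where the $X_j$ now include the new variables.

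**Construction of $\mathcal A_\psi$:** The states are the atoms, the free predicates are the holes, and $\rho_0=f_0$. Put
$$\rho(\bigcirc_dX_j,\sigma,d)=f_j,\qquad\Omega(\bigcirc_dX_j)=\Omega(X_j).$$
A literal for head $d$ has priority $0$ and has transition $\mathit{true}$ in direction $d$ on the letters that satisfy it. All other transitions are $\mathit{false}$. The automaton has size $O(|\psi|_d)$.

A derivation node $(X_i,u)$ meets its condition exactly if $f_i$ is satisfied by a set of atoms such that

- the literals and holes in the set are true at $u$, and
- for each $\bigcirc_dX_j$ in the set, the node has a child $(X_j,u+e_d)$.

Keep only these children, relabel them $(\bigcirc_dX_j,u)$, and add leaves for the literals and holes. This turns a derivation into a run. Dropping the literal and hole nodes and undoing the relabelling turns a run into a derivation. Priorities along infinite branches are preserved, which proves Part 1. ∎

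It matters that the states are the atoms $\bigcirc_dX$. In [10], $X$ itself is a state, and it must then choose one direction for its whole body. This fails for $\nu X.(\bigcirc_1X\wedge\bigcirc_2X)$.

### 4.2 From Automata to Formulas: Theorem 4.1, Part 2

Here we apply the rule forwards.

**Construction of $\psi_{\mathcal A}$:** The system $E_{\mathcal A}$ has a variable $X_q$ of priority $\Omega(q)$ for each state $q$ that is not a hole. For a hole $H$, let $X_H$ be the free predicate $H$. The start formula is $\rho_0[X_p/p]_{p\in Q}$, and the equations are
$$X_q=f_q:=\bigvee_{\sigma,d}\Bigl(\sigma_d\wedge\rho(q,\sigma,d)[\bigcirc_dX_p/p]_{p\in Q}\Bigr).$$

An accepting run without its hole leaves is an accepting derivation. Conversely, at a derivation node $(X_q,u)$ some disjunct is true. It provides a direction $d$ and a set of states satisfying $\rho(q,\Pi_d(u),d)$. Each state $p$ in this set is either a hole that is true at $u+e_d$ or is witnessed by a child $(X_p,u+e_d)$. Keep one child for each such state, add the hole leaves, and treat the root likewise. This gives an accepting run.

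Hence the solution $\psi_{\mathcal A}$ of $E_{\mathcal A}$ is $\mathcal K$-equivalent to $\mathcal A$. It is strictly guarded because the equations contain variables only directly under a $\bigcirc_d$.

**Size of the closure:** In any system,
$$X_i\theta\text{ is a fixpoint formula with unfolding }f_i\theta.\tag{2}$$
Indeed, write $\theta=\theta'[\varphi_i/X_i]\theta''$, where $\varphi_i=\eta_iX_i.(f_i\theta')$. Then $X_i\theta=\varphi_i\theta''=\eta_iX_i.(f_i\theta'\theta'')$. The substitution $\theta''$ neither replaces $X_i$ nor introduces it free. So the unfolding $f_i\theta'\theta''[\varphi_i\theta''/X_i]$ equals $f_i\theta'[\varphi_i/X_i]\theta''=f_i\theta$.

The system $E_{\mathcal A}$ has no binders. By (2), the closure of $\psi_{\mathcal A}$ therefore contains only formulas $h\theta$ with $h$ a subformula of $E_{\mathcal A}$. There are $O(|\mathcal A|)$ of these. ∎

## 5 Syntax DAGs and Syntax Trees

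### 5.1 The Cost of Substitution

Up to the placement of the operators $\bigcirc_d$, the formula $\psi_{\mathcal A}$ is the one constructed in [10, Section 5.2]. The following count applies to both.

**Proposition 5.1.** For each $m\ge2$, there is an AAPA of size $O(m^2)$ with $|\psi_{\mathcal A}|_t\ge2^{2^{m-2}}$ and $|\psi_{\mathcal A}|_d>2^{m-2}$.

*Proof.* Take $m$ states with distinct priorities, let every transition mention every state, and start in the state of least priority. Suppose each remaining variable occurs free at least $r$ times in each remaining equation. After one elimination, the same holds with $r+r^2$. Starting from $r=1$, we get $r\ge2^{2^{m-2}}$ after $m-1$ eliminations. The formula $\psi_{\mathcal A}$ contains the last right-hand side, and $|\psi_{\mathcal A}|_t<2^{|\psi_{\mathcal A}|_d}$. ∎

The count in [10] implements substitution by redirecting edges of the DAG. The nodes concerned may be shared with the body of the new binder, so redirection creates cycles. The resulting graph represents the closure, not the syntax DAG.

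### 5.2 A Formula with a Polynomial DAG

Substitution can be avoided by binding one predicate in several subformulas, which $\psi_{\mathcal A}$ in general does as well.

**Theorem 5.2.** Every AAPA $\mathcal A$ has a $\mathcal K$-equivalent quantifier-free $H_\mu$ formula $\psi$ with $|\psi|_d=O(|\mathcal A|^6)$. In particular, $|\psi|_t$ is singly exponential in $|\mathcal A|$.

Below we negate formulas without free predicates. Pushing these negations to the literals at most doubles the DAG.

The formula $c_d=\bigvee_\sigma\nu R.(\sigma_d\wedge\bigcirc_dR)$ says that word $d$ is constant from the current position on. A step in direction $d$ from such a position is *idle*. Let $D$ be the quotient of $\mathbb N^n$ that identifies the two ends of every idle step. The quotient map respects labels, steps and well-formed valuations. Bisimilar points satisfy the same $\mu$-calculus formulas [5], so a formula has the same truth value at a position and at its class. We may therefore rewrite formulas by equivalences that hold over $D$, where idle steps are self-loops.

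We need two lemmas. The first simulates substitution without copying a formula. Call $f$ *local* in a set of predicates if its truth at $u\in D$ depends on these predicates only through their values at $u$.

**Lemma 5.3.** The following hold over $D$.

(a) Let $f$ and $h$ be local in a set containing $Z$. Then $\mu Z.f$ and $\nu Z.f$ are local in this set, and
$$f[h/Z]\equiv(\mu Z.f)\vee(h\wedge\nu Z.f).$$

(b) Let $g$ have no free predicates and denote $G$. Suppose $f$ and $h$ depend on $X$ only through $X\cap G$. Then $\eta X.((g\wedge f)\vee(\neg g\wedge h))$ agrees with $h[\eta X.f/X]$ outside $G$.

*Proof.* (a) At each position, $f$ acts on $Z$ as a monotone map on $\{0,1\}$. Its least and greatest fixpoints are its values at $0$ and $1$. Hence $\mu Z.f\equiv f[\mathit{false}/Z]$ and $\nu Z.f\equiv f[\mathit{true}/Z]$. Now distinguish the two truth values of $h$.

(b) Let $F$ be monotone with $F(P)=F(P\cap G)$ for all $P$. Intersection with $G$ is an order isomorphism from the fixpoints of $F$ to the fixpoints of $P\mapsto G\cap F(P)$, with inverse $F$. The formula $f$ and the body $(g\wedge f)\vee(\neg g\wedge h)$ induce the same map $P\mapsto G\cap F(P)$. So their $\eta$-fixpoints agree on $G$. Outside $G$, the fixpoint of the body is given by $h$, which sees only this common part. ∎

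The second lemma provides a suitable $g$. Put $N=n|S|$.

**Lemma 5.4.** There is a formula $g$ without free predicates, with $|g|_d=O(1)$, whose truth value changes along every sequence of steps that contains $N$ non-idle steps.

*Proof.* Order $S$. Mark a place in word $d$ if $m_d=c_d\vee\bigvee_{\sigma<\tau}(\sigma_d\wedge\bigcirc_d\tau_d)$ holds there. There is a mark at or after every place, because a non-increasing word is eventually constant. The formula
$$g_d=\mu R.\bigl(m_d\vee(\bigcirc_d\neg m_d\wedge\bigcirc_d\bigcirc_dR)\bigr)$$
says that the distance to the first such mark is even. A step in direction $d$ from an unmarked place flips $g_d$, and a non-idle step from a marked place increases the letter. Hence one of any $|S|$ consecutive non-idle steps on word $d$ flips $g_d$. Steps in other directions do not affect $g_d$. So the exclusive or $g$ of $g_1,\dots,g_n$ has the required property. ∎

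*Proof of Theorem 5.2.* We cut runs into phases during which $g$ is constant. Lemma 5.3(a) handles idle steps within a phase, and Lemma 5.3(b) connects the phases.

**Construction of the system:** Let $k_*$ be the largest priority of $\mathcal A$ and let $M>k_*$ be even. Let $q$ range over the states that are not holes and $k$ over the priorities of $\mathcal A$. Let $b\in\{0,1\}$ and $0\le\ell<N$. The equations are:

| Equation | Priority |
|---|---|
| $X_{q,k}=Z^1_{q,k_*,0}$ | $k$ |
| $Y_{q,k}=Z^0_{q,k,0}$ | $M$ |
| $Z^b_{q,k,\ell}=f^b_{q,k,\ell}$ | $\Omega(q)+(2\ell+b+1)M$ |

Ties are broken by listing the $Y$'s before the $Z$'s. The formula $f^b_{q,k,\ell}$ arises from $f_q$ by replacing each $\bigcirc_dX_p$, for $p$ not a hole, with
$$(c_d\wedge\bigcirc_dZ^b_{p,k',\ell})\ \vee\ (\bigcirc_dg^b\wedge\bigcirc_dZ^b_{p,k',\ell+1})\ \vee\ (\bigcirc_dg^{1-b}\wedge\bigcirc_dW^b_{p,k'}).$$
Here $k'=\min(k,\Omega(q))$, $g^1=g$, $g^0=\neg g$, $W^1=Y$, $W^0=X$, and $Z^b_{p,k',N}$ stands for $\mathit{false}$. The start formula is $\rho_0$ with each non-hole $q$ replaced by $(g\wedge Z^1_{q,k_*,0})\vee(\neg g\wedge Y_{q,k_*})$. The $Z$'s with the same $b$ and $\ell$ form a *layer*.

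A run of $\mathcal A$ becomes a derivation by annotating its nodes. We use the first disjunct for an idle step, the second for any other step that preserves $g$, and the third for a step that changes $g$. Then $b$ is the truth value of $g$ and $\ell$ counts the non-idle steps of the current phase, so $\ell<N$ by Lemma 5.4. Conversely, prune a derivation as in Section 4.2, skip its $X$- and $Y$-nodes, and forget the annotations. This gives a run.

Both operations preserve acceptance. Each $X$-node after the first carries the least priority of the states visited since the previous $X$-node, and all other variables have larger priorities. This settles branches with infinitely many $X$-nodes. Any other infinite branch eventually stays in one layer, where priorities are shifted by an even constant.

The solution of this system is therefore $\mathcal K$-equivalent to $\mathcal A$. It remains to rewrite it over $D$.

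**Eliminating the $Z$'s:** The layers are eliminated one after another, in order of decreasing $\ell$. When a layer is reached, its equations contain no $Z$'s of other layers. They are local in the layer's own variables, which occur only in the form $c_d\wedge\bigcirc_dZ$.

Perform each substitution in all right-hand sides of the layer, including those of equations already deleted. By (2), applied to the layer, each right-hand side ends up equivalent to the formula that replaces its variable. By Lemma 5.3(a), each substitution can be expressed with four new nodes, and locality is preserved. A layer has at most $|Q|^2$ variables. All $2N$ layers together therefore need $O(|\mathcal A|^4)$ nodes.

**Eliminating the $X$'s and $Y$'s:** We are left with a start formula $\alpha_0$ and equations $X_i=\alpha_i$ and $Y_j=\beta_j$, where $1\le i,j\le s\le|Q|^2$ and the $X_i$ are listed by priority. The only variables in the $\alpha$'s are the $Y$'s, and they are read only where $g$ is false. The only variables in the $\beta$'s are the $X$'s, and they occur only in the form $\bigcirc_dg\wedge\bigcirc_dX_i$.

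Eliminating $Y_j$ amounts to substituting $\beta_j$. Let $\beta^i_j$ be what $\beta_j$ has become after the elimination of $X_s,\dots,X_i$. Then $\beta^{s+1}_j=\beta_j$ and
$$\beta^i_j=\beta^{i+1}_j\bigl[\,\eta_iX_i.\alpha_i[\beta^{i+1}/Y]\ \big/\ X_i\,\bigr],$$
where $[\beta^{i+1}/Y]$ replaces every $Y_r$ by $\beta^{i+1}_r$. The solution is $\alpha_0[\beta^1/Y]$. In place of the $\beta^i_j$, we use $\gamma^{s+1}_j=\beta_j$ and
$$\gamma^i_j=\eta_iX_i.\Bigl(\bigl(g\wedge\alpha_i[\gamma^{i+1}/Y]\bigr)\vee\bigl(\neg g\wedge\gamma^{i+1}_j\bigr)\Bigr).$$

We claim that $\gamma^i_j$ and $\beta^i_j$ agree wherever $g$ is false, under every valuation. Assume this for $i+1$. Then the body of $\gamma^i_j$ is equivalent to $(g\wedge\alpha_i[\beta^{i+1}/Y])\vee(\neg g\wedge\beta^{i+1}_j)$. Both parts read $X_i$ only where $g$ is true, so Lemma 5.3(b) gives the claim for $i$.

Hence $\psi=\alpha_0[\gamma^1/Y]$ is equivalent to the solution. It is strictly guarded. Each $i$ contributes one copy of $\alpha_i$ and $O(s)$ further nodes, so $|\psi|_d=O(|\mathcal A|^6)$. ∎

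## 6 Conclusion

We derived the equivalence of $H_\mu$ and AAPA from a single reversible elimination step. It yields an automaton of linear size and a formula of linear closure. A second construction yields a formula with a polynomial syntax DAG and a singly exponential syntax tree.

Two questions remain open. The first is whether the linear DAG bound stated in [10] holds. The second is whether a polynomial DAG can be achieved in positive normal form, since the formula of Theorem 5.2 relies on binding the same predicate in different subformulas.
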